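\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\red}{\mathrm{red}}
\newcommand{\n}{\mathfrak n}
\newcommand{\Tens}{\mathcal T}

\theoremstyle{plain}
\newtheorem*{teo1}{Theorem 1}
\newtheorem*{teo2}{Theorem 2}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{remark}
\newtheorem{oss}[lem]{Remark}

\begin{document}

\title[Compactifications of odd orthogonal groups and the Pieri rule]{Simple linear compactifications of odd orthogonal groups via the Pieri rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Gandini's classification of the simple linear compactifications of $\mathrm{SO}(2r+1)$, normal or not, and of the equivariant morphisms between those with the same closed orbit. After restriction to a Levi subgroup the problem splits over the factors of that subgroup, and on each factor it is solved by the rule for tensoring with the standard module.
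\end{abstract}

\maketitle

\section*{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic zero and let $G$ be an almost simple, simply connected group over $\Bbbk$, with opposite Borel subgroups $B, B^-$ meeting in a maximal torus $T$. We write $\Delta\subset\Phi^+$ for the simple and the positive roots, $\Lambda^+\subset\Lambda$ for the dominant and the integral weights, and $V(\lambda)$ for the simple module attached to $\lambda\in\Lambda^+$. The simple roots and the positive roots which are not orthogonal to $\lambda$ form the sets $\Supp(\lambda)$ and $\Phi^+(\lambda)$. Two partial orders on $\Lambda$ will be used:
\[
\nu\leqslant\mu \iff \mu-\nu\in\mathbb N\Delta, \qquad\qquad
\nu\leqslant^\lambda\mu \iff \mu-\nu\in\mathbb N\Phi^+(\lambda).
\]

Put $\Pi^+(\lambda)=\{\mu\in\Lambda^+ : \mu\leqslant\lambda\}$. A set $\Pi$ with $\lambda\in\Pi\subset\Pi^+(\lambda)$ is called \textit{simple} with maximal element $\lambda$. It defines the $G\times G$-variety
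\[
X_\Pi=\overline{(G\times G)[\Id]}\subset\mathbb P\Big(\bigoplus_{\mu\in\Pi}\End(V(\mu))\Big).
\]
For $\lambda=0$ this is a point and everything below is obvious, so maximal elements are always assumed to be non-zero. The $X_\Pi$ are then the \textit{simple linear compactifications} of the adjoint group, that is, those which have a single closed orbit and embed equivariantly in the projective space of a module (see \cite[\S 1.4]{BGMR}).

Timashev \cite{Ti} described the orbits and the local structure of these varieties, and expressed their normality through tensor products of modules for a Levi subgroup. Bravi, Gandini, Maffei and Ruzzi \cite{BGMR} found an explicit criterion of normality, which Gandini and Ruzzi \cite{GR} extended to non-adjoint groups. For $\mathrm{SO}(2r+1)$, Gandini \cite{Ga} classified all the $X_\Pi$, including the non-normal ones. The purpose of this paper is to give a simpler proof of his classification, which consists of the two theorems below.

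Following \cite{Ga}, call $\mu\in\Pi^+(\lambda)$ \textit{trivial} if $X_{\{\lambda,\mu\}}\simeq X_{\{\lambda\}}$. Here and throughout, morphisms between the varieties $X_\Pi$ are meant to be $G\times G$-equivariant. For $G=\mathrm{Spin}(2r+1)$ the simple roots are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<r$ and $\alpha_r=\varepsilon_r$. Let $q(\mu)$ be the largest $i$ with $\alpha_i\in\Supp(\mu)$, and let $q(0)=0$.

\begin{teo1}[Gandini; see Theorem \ref{teo:trivial}]
Let $G=\mathrm{Spin}(2r+1)$ and $\mu=\lambda-\sum_i a_i\alpha_i\in\Pi^+(\lambda)$. The weight $\mu$ is trivial exactly when $a_r$ is even or $a_r>2\min\{r-q(\lambda),r-q(\mu)\}$.
\end{teo1}

The \textit{reduction} $\Pi_\red$ consists of $\lambda$ and of the weights which are $\leqslant^\lambda$-maximal among the non-trivial elements of $\Pi$. For simple sets $\Pi,\Pi'$ with maximal elements $\lambda,\lambda'$, the notation $\Pi\sim\Pi'$ means that $\Supp(\lambda)=\Supp(\lambda')$ and $\Pi-\lambda=\Pi'-\lambda'$.

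\begin{teo2}[Gandini; see Corollary \ref{cor:classification} and Remark \ref{oss:statement}]
Let $G=\mathrm{Spin}(2r+1)$, and let $\Pi,\Pi'$ be simple with maximal elements $\lambda,\lambda'$.
\begin{itemize}
\item[i)] When $\Supp(\lambda)=\Supp(\lambda')$, a morphism $X_\Pi\to X_{\Pi'}$ exists if and only if each $\mu'\in\Pi'_\red\smallsetminus\{\lambda'\}$ satisfies $\mu'-\lambda'\leqslant^\lambda\mu-\lambda$ for some $\mu\in\Pi_\red\smallsetminus\{\lambda\}$.
\item[ii)] $X_\Pi\simeq X_{\Pi'}$ if and only if $\Pi_\red\sim\Pi'_\red$.
\end{itemize}
\end{teo2}

The proof in \cite{Ga}, the only earlier one that we know of, works with tensor products of $G$-modules. It draws on the wonderful compactification, on the normality theorem of \cite{BGMR}, on orthogonal Schur--Weyl duality and on a list of explicit tensor product inclusions. Theorem 1 then takes a localization argument and three inductions. Theorem 2 takes a further induction, which rests on a case by case description by inequalities of the semigroup generated by the long roots in $\Phi^+(\lambda)$.

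We need none of these steps. We work with the Levi subgroup $L$ attached to $\lambda$ and with the nilradical $\n$ whose weights are $-\Phi^+(\lambda)$. Both theorems come down to deciding whether one simple $L$-module occurs in the product of another with a tensor power of $\n$. Now the image of $L$ in $\mathrm{SO}(2r+1)$ is $\mathrm{GL}(E_1)\times\dots\times\mathrm{GL}(E_k)\times\mathrm{SO}(W)$, and $\n$ is generated by
\[
E_1^*\otimes E_2,\quad\dots,\quad E_{k-1}^*\otimes E_k,\quad E_k^*\otimes W.
\]
So the question can be answered one factor at a time by the Pieri rule. The general linear factors impose nothing beyond the order $\leqslant^\lambda$, and the orthogonal factor produces the parity condition and the inequality of Theorem 1.

The passage to $L$ is Timashev's method \cite[Propositions 6 and 7]{Ti}, based on the local structure theorem of Brion, Luna and Vust \cite{BLV}. The choice of generators in Corollary \ref{cor:generators} also follows his treatment of normality. We prove what we use of it, so that only classical facts on algebraic groups and their characters are assumed. What we add is the factor by factor computation (Proposition \ref{prop:key}) and the deduction of both theorems from it.

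Section 1 contains the reduction to $L$, for arbitrary $G$, and a lemma on the standard modules of the classical groups. Theorem 1 is proved in Section 2 and Theorem 2 in Section 3. Section 4 works out an example.

\section{The varieties $X_\Pi$ and the Levi subgroup $L$}

Let $\Pi$ be simple with maximal element $\lambda$. Put $V=\bigoplus_{\mu\in\Pi}V(\mu)$ and write $g_V$ for the operator of $g\in G$ on $V$. The weight $\lambda$ has multiplicity one in $V$, and the other weights are smaller. Choose $v\in V$ of weight $\lambda$ and $v^*\in V^*$ of weight $-\lambda$ with $\langle v^*,v\rangle=1$, and set
\[
x_\Pi=[v\otimes v^*],\qquad X_\Pi^\circ=\{[A]\in X_\Pi : \langle v^*,Av\rangle\neq0\}.
\]

\begin{lem}\label{lem:chart}
\begin{itemize}
\item[i)] The affine open set $X_\Pi^\circ$ meets every $G\times G$-orbit of $X_\Pi$.
\item[ii)] The only point of $X_\Pi$ fixed by the diagonal of $G$ is $[\Id]$, and the only one fixed by $B\times B^-$ is $x_\Pi$.
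\item[iii)] $X_\Pi^\circ$ is the smallest $T\times T$-stable open neighbourhood of $x_\Pi$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\chi$ be an antidominant cocharacter of $T$. As $t\to0$, the operator $t^{-\langle\lambda,\chi\rangle}\chi(t)_V$ tends to a projector $e_\chi$ with $e_\chi v=v$. If $\chi$ is regular, then $e_\chi=v\otimes v^*$, so $x_\Pi\in X_\Pi$.

Since $G\to X_\Pi$ is dominant, every point of $X_\Pi$ is the limit at $t=0$ of $[g(t)_V]$ for some $g(t)\in G(\Bbbk(\!(t)\!))$. The Cartan decomposition \cite{IM} says that $g(t)=g_1(t)\chi(t)g_2(t)$ with $g_1,g_2\in G(\Bbbk[[t]])$ and $\chi$ antidominant. Hence every orbit contains some $[e_\chi]$, which proves i).

If $\chi\neq0$, then $e_\chi$ is neither zero nor invertible on $V(\lambda)$. By Schur's lemma, a point fixed by the diagonal is therefore of the form $[g_V]$ with $g$ scalar on $V(\lambda)$. Such a $g$ is central, and $[g_V]=[\Id]$ because $\Pi\subset\lambda+\mathbb Z\Delta$. A point fixed by $B\times B^-$ is the highest weight line of one of the summands $\End(V(\mu))$. By i), every point of $X_\Pi$ has a non-zero component in $\End(V(\lambda))$. This proves ii).

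Finally, if $\chi$ is regular and $[A]\in X_\Pi^\circ$, then $[\chi(t)_VA\chi(t)_V]$ tends to $x_\Pi$. This proves iii).
\end{proof}

Let $P=LU$ be the stabilizer of the line $\Bbbk v$, with Levi subgroup $L\supset T$ and unipotent radical $U$. Let $U^-$ be the opposite unipotent radical and $\n$ its Lie algebra, whose set of weights is $-\Phi^+(\lambda)$. These data depend only on $\Supp(\lambda)$. We write $\Lambda_L^+$ for the set of $L$-dominant weights, $V_L(\delta)$ for the simple $L$-modules, and $\Tens(F)=\bigoplus_{d\geqslant0}F^{\otimes d}$ for any $L$-module $F$.

The weight $\lambda$ extends to a character of $L$, so we can define
\[
M=V\otimes\Bbbk_{-\lambda},\qquad \Omega(\Pi)=\{\delta\in\Lambda_L^+ : V_L(\delta)\subset\Tens(M)\}.
\]
We abbreviate $\Omega(\{\lambda\})$ to $\Omega(\lambda)$. Let $R_\Pi\subset\Bbbk[L]$ be the subalgebra generated by the matrix coefficients of $M$. It is spanned by the matrix coefficients of the tensor powers of $M$, so it is the direct sum of the coefficient spaces of the $V_L(\delta)$ with $\delta\in\Omega(\Pi)$.

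\begin{lem}\label{lem:local}
Pulling back to the big cell $U^-\times L\times U\subset G$ identifies $\Bbbk[X_\Pi^\circ]$ with $\Bbbk[U^-]\otimes R_\Pi\otimes\Bbbk[U]$.
\end{lem}

\begin{proof}
For $g=u^-lu$ we have $\langle v^*,gv\rangle=\lambda(l)$. Thus $\Bbbk[X_\Pi^\circ]$ is generated by the entries of
\[
A(g)=\lambda(l)^{-1}g_V=u^-_V\,l_M\,u_V,
\]
which gives one inclusion. Next, $A(g)v=u^-v$ and $v^*\circ A(g)=v^*\circ u_V$. The maps $u^-\mapsto u^-v$ and $u\mapsto v^*\circ u_V$ are closed embeddings, because the stabilizers are trivial and orbits of unipotent groups in affine varieties are closed. So $\Bbbk[X_\Pi^\circ]$ contains $\Bbbk[U^-]$ and $\Bbbk[U]$. It then also contains the entries of $l_M=(u_V^-)^{-1}A(g)u_V^{-1}$.
\end{proof}

\begin{prop}\label{prop:morphisms}
Let $\Pi,\Pi'$ be simple with maximal elements $\lambda,\lambda'$.
\begin{itemize}
\item[i)] When $\Supp(\lambda)=\Supp(\lambda')$, a morphism $X_\Pi\to X_{\Pi'}$ exists if and only if $\Omega(\Pi')\subset\Omega(\Pi)$.
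\item[ii)] $X_\Pi\simeq X_{\Pi'}$ if and only if $\Supp(\lambda)=\Supp(\lambda')$ and $\Omega(\Pi)=\Omega(\Pi')$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{lem:chart}, any morphism $X_\Pi\to X_{\Pi'}$ sends $[\Id]$ to $[\Id]$, sends $x_\Pi$ to $x_{\Pi'}$, and maps $X_\Pi^\circ$ into $X_{\Pi'}^\circ$.

i) It follows that a morphism gives an inclusion $\Bbbk[X_{\Pi'}^\circ]\subset\Bbbk[X_\Pi^\circ]$ of subalgebras of $\Bbbk(G)$. Conversely, this inclusion says that the equivariant rational map sending $[\Id]$ to $[\Id]$ is regular on $X_\Pi^\circ$, hence everywhere by Lemma \ref{lem:chart} i). By Lemma \ref{lem:local} the inclusion is equivalent to $R_{\Pi'}\subset R_\Pi$, that is, to $\Omega(\Pi')\subset\Omega(\Pi)$.

ii) The stabilizer of $x_\Pi$ in $G\times\{1\}$ is $P$, so isomorphic varieties have the same support. Morphisms in both directions are mutually inverse, since their composites fix $[\Id]$. Now apply i).
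\end{proof}

\begin{cor}\label{cor:generators}
A weight $\delta\in\Lambda_L^+$ belongs to $\Omega(\Pi)$ if and only if
\begin{equation}\label{eq:generators}
V_L(\delta)\subset V_L(\gamma_1)\otimes\dots\otimes V_L(\gamma_n)\otimes\Tens(\n)\quad\text{for some $n\geqslant0$ and $\gamma_i\in\Pi-\lambda$.}
\end{equation}
Consequently:
\begin{itemize}
\item[i)] $\Omega(\lambda)$ is the set of highest weights of $\Tens(\n)$, and so depends only on $\Supp(\lambda)$;
\item[ii)] when $\Supp(\lambda)=\Supp(\lambda')$, a morphism $X_\Pi\to X_{\Pi'}$ exists if and only if $\Pi'-\lambda'\subset\Omega(\Pi)$;
\item[iii)] $\mu\in\Pi^+(\lambda)$ is trivial if and only if $\mu-\lambda\in\Omega(\lambda)$.
\end{itemize}
\end{cor}

\begin{proof}
The $L$-module $M$ contains $V_L(\mu-\lambda)$ for each $\mu\in\Pi$, and it contains $\n v\simeq\n$. Conversely $V(\mu)=\mathfrak U(\n)V_L(\mu)$ by the Poincar\'e--Birkhoff--Witt theorem, so $M$ is a quotient of $\Tens(\n)\otimes\bigoplus_{\mu\in\Pi}V_L(\mu-\lambda)$. This proves the first assertion and i). By definition, $\Omega(\Pi)$ is closed under taking constituents of tensor products. Hence, for equal supports, $\Omega(\Pi')\subset\Omega(\Pi)$ is equivalent to $\Pi'-\lambda'\subset\Omega(\Pi)$. So ii) and iii) follow from Proposition \ref{prop:morphisms}.
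\end{proof}

We record two standard facts on weights. Every weight of $V$ is a weight of $V(\lambda)=\mathfrak U(\n)v$, so (as in \cite[Proposition 2.1]{GR})
\begin{equation}\label{eq:negative}
\tau\leqslant^\lambda0\quad\text{for every weight $\tau$ of $M$.}
\end{equation}
Moreover, for any $L$-module $F$,
\begin{equation}\label{eq:weight}
V_L(\delta)\subset V_L(\gamma)\otimes F\quad\Longrightarrow\quad\delta-\gamma\text{ is a weight of }F.
\end{equation}

\subsection{Tensor products with standard modules}

For an integer vector $\gamma$, let $s(\gamma)$ be the sum of its coordinates and $\|\gamma\|$ the sum of their absolute values.

Let $H$ be either $\mathrm{GL}(E)$ with $\dim E=n\geqslant1$, or $\mathrm{SO}(W)$ with $\dim W=2n+1\geqslant1$. The dominant weights of $H$ are the non-increasing sequences in $\mathbb Z^n$ in the first case and in $\mathbb N^n$ in the second. With the convention that non-dominant terms are omitted, the classical Pieri rules are
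\begin{gather*}
V_H(\gamma)\otimes E=\bigoplus_iV_H(\gamma+\varepsilon_i),\qquad V_H(\gamma)\otimes E^*=\bigoplus_iV_H(\gamma-\varepsilon_i),\\
V_H(\gamma)\otimes W=\bigoplus_{i,\pm}V_H(\gamma\pm\varepsilon_i)\ \oplus\
\begin{cases}V_H(\gamma)&\text{if no coordinate of $\gamma$ is zero,}\\0&\text{otherwise.}\end{cases}
\end{gather*}
To see this, multiply Weyl's formula for the character of $V_H(\gamma)$ by the character of the second factor. The result is the sum of Weyl's expressions for $\gamma+\tau$, where $\tau$ runs over the weights of that factor. A non-dominant term vanishes because $\gamma+\tau+\rho$ has two equal coordinates ($\rho$ is the half-sum of the positive roots of $H$), with one exception. In the orthogonal case, if $\gamma_n=0$ and $\tau=-\varepsilon_n$, then the last coordinate of $\gamma+\tau+\rho$ is $-1/2$ and the term cancels the one with $\tau=0$.

\begin{lem}\label{lem:walks}
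Let $F$ be $E^{\otimes b}\otimes(E^*)^{\otimes c}$ in the first case and $W^{\otimes d}$ in the second. Let $\gamma,\delta$ be dominant weights of $H$ such that $\delta-\gamma$ is a weight of $F$. In the second case put $a=d+s(\gamma-\delta)$, and let $z$ be the number of zero coordinates of $\delta$.
\begin{itemize}
\item[i)] If $H=\mathrm{GL}(E)$, then $V_H(\delta)\subset V_H(\gamma)\otimes F$.
\item[ii)] If $H=\mathrm{SO}(W)$ and $a$ is even, then $V_H(\delta)\subset V_H(\gamma)\otimes F$.
\item[iii)] If $H=\mathrm{SO}(W)$, $a$ is odd and $\gamma=0$, then $V_H(\delta)\subset F$ if and only if $a>2z$.
\end{itemize}
\end{lem}

\begin{proof}
The case $n=0$ is clear, so let $n\geqslant1$. By the Pieri rules, $V_H(\delta)\subset V_H(\gamma)\otimes F$ if and only if there is a walk from $\gamma$ to $\delta$ through dominant weights with one step for each factor of $F$, the factors being taken in any order. A factor $E$ allows a step $\varepsilon_i$, and a factor $E^*$ a step $-\varepsilon_i$. A factor $W$ allows a step $\pm\varepsilon_i$, or a step $0$ at a weight without zero coordinates. Any walk can be lengthened by appending the steps $\varepsilon_1,-\varepsilon_1$.

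Any two dominant weights $\gamma,\delta$ are joined by a walk with $\|\delta-\gamma\|$ steps $\pm\varepsilon_i$. Indeed, their coordinatewise maximum $\eta$ is dominant. It is reached from $\gamma$, and likewise from $\delta$, by repeatedly raising the first coordinate which is smaller than that of $\eta$, and this preserves dominance.

i) This walk has $b_0=s(\eta-\gamma)$ steps up and $c_0=s(\eta-\delta)$ steps down. As $\delta-\gamma$ is a weight of $F$, we have $b-b_0=c-c_0\geqslant0$, so the walk can be lengthened as required.

ii) The number $d-\|\delta-\gamma\|$ is non-negative and has the parity of $a$, so the walk can be lengthened to $d$ steps.

iii) As $d-s(\delta)$ is odd, a walk of $d$ steps from $0$ to $\delta$ contains a step $0$, and at that moment all coordinates are positive. So the $i$-th coordinate changes at least $\delta_i$ times, and at least twice if $\delta_i=0$. Hence $d\geqslant s(\delta)+2z+1$, that is, $a>2z$. Conversely, walk from $0$ to $(\max\{\delta_i,1\})_i$, take a step $0$, and walk to $\delta$. This uses $s(\delta)+2z+1$ steps. If $a>2z$, the number $a-2z-1$ of missing steps is even and non-negative.
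\end{proof}

\section{Trivial weights for $\mathrm{Spin}(2r+1)$}

For the rest of the paper $G=\mathrm{Spin}(2r+1)$. The basis $\varepsilon_1,\dots,\varepsilon_r$ identifies $\mathbb Z\Delta$ with $\mathbb Z^r$, and $s(\sum_ia_i\alpha_i)=a_r$.

\begin{teo}\label{teo:trivial}
A weight $\mu=\lambda-\sum_ia_i\alpha_i\in\Pi^+(\lambda)$ is trivial exactly when $a_r$ is even or $a_r>2\min\{r-q(\lambda),r-q(\mu)\}$.
\end{teo}

This is the case $\gamma=0$ of the next proposition. Put $q=q(\lambda)$, and for $\delta\in\mathbb Z^r$ let $z(\delta)$ be the number of indices $i>q$ with $\delta_i=0$.

\begin{prop}\label{prop:key}
Let $\gamma,\delta\in\Lambda_L^+\cap\mathbb Z^r$ satisfy $\delta\leqslant^\lambda\gamma$, and put $a=s(\gamma-\delta)$.
\begin{itemize}
\item[i)] If $a$ is even, then $V_L(\delta)\subset V_L(\gamma)\otimes\Tens(\n)$.
\item[ii)] If $a$ is odd and $\gamma=0$, then $V_L(\delta)\subset\Tens(\n)$ if and only if $a>2z(\delta)$.
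\end{itemize}
\end{prop}

\begin{proof}
Write $\Supp(\lambda)=\{\alpha_{p_1},\dots,\alpha_{p_k}\}$ with $0=p_0<p_1<\dots<p_k=q$. All the modules involved have their weights in the root lattice. So $L$ acts on them through its image in $\mathrm{SO}(2r+1)$, which is
\[
\mathrm{GL}(E_1)\times\dots\times\mathrm{GL}(E_k)\times\mathrm{SO}(W).
\]
Here $E_j$ has the weights $\varepsilon_i$ with $p_{j-1}<i\leqslant p_j$, and $W$ has the weights $0$ and $\pm\varepsilon_i$ with $i>q$. Put $E_{k+1}=W$. The root space of $-\alpha_{p_j}$ generates the $L$-submodule $N_j\simeq E_j^*\otimes E_{j+1}$ of $\n$, and $N_1,\dots,N_k$ generate $\n$ as a Lie algebra. Hence $\Tens(\n)$ has the same simple constituents, and so the same weights, as the sum of the modules
\[
N^{\mathbf d}=N_1^{\otimes d_1}\otimes\dots\otimes N_k^{\otimes d_k}\simeq\bigotimes_{j=1}^k\Big(E_j^{\otimes d_{j-1}}\otimes(E_j^*)^{\otimes d_j}\Big)\otimes W^{\otimes d_k}\qquad(\mathbf d\in\mathbb N^k,\ d_0=0).
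\]

The hypothesis $\delta\leqslant^\lambda\gamma$ says that $\delta-\gamma$ is a weight of $\Tens(\n)$, hence of some $N^{\mathbf d}$. By \eqref{eq:weight}, only for such $\mathbf d$ can $V_L(\delta)$ occur in $V_L(\gamma)\otimes N^{\mathbf d}$. Fix any such $\mathbf d$. The modules $V_L(\delta)$, $V_L(\gamma)$ and $N^{\mathbf d}$ are outer tensor products of modules for the $k+1$ factors of the group. So the inclusion holds if and only if it holds for each factor, and on each factor the hypothesis of Lemma \ref{lem:walks} is satisfied.

For the factors $\mathrm{GL}(E_j)$ the inclusion holds by part i) of that lemma. The first $q$ coordinates of any weight of $N^{\mathbf d}$ add up to $-d_k$, so
\[
a=d_k+\sum_{i>q}(\gamma_i-\delta_i).
\]
Thus $a$ and $z(\delta)$ are the numbers $a$ and $z$ of the lemma for the factor $\mathrm{SO}(W)$, and parts ii) and iii) of the lemma give the two assertions.
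\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:trivial}]
The weight $\delta=\mu-\lambda$ lies in $\Lambda_L^+\cap\mathbb Z^r$, and $\delta\leqslant^\lambda0$ by \eqref{eq:negative}. By Corollary \ref{cor:generators}, $\mu$ is trivial if and only if $V_L(\delta)\subset\Tens(\n)$. For $i>q$ we have $\delta_i=\mu_i$, which vanishes precisely when $i>q(\mu)$. Therefore $z(\delta)=\min\{r-q(\lambda),r-q(\mu)\}$. Since $s(-\delta)=a_r$, Proposition \ref{prop:key} with $\gamma=0$ gives the result.
\end{proof}

\section{Reduced subsets for $\mathrm{Spin}(2r+1)$}

The same proposition determines $\Omega(\Pi)$ for every simple set $\Pi$. If $\lambda$ is its maximal element, put
\[
D(\Pi)=\{\mu-\lambda : \mu\in\Pi_\red,\ \mu\neq\lambda\}.
\]
By Corollary \ref{cor:generators} iii), this is the set of $\leqslant^\lambda$-maximal elements of the finite set $(\Pi-\lambda)\smallsetminus\Omega(\lambda)$.

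\begin{teo}\label{teo:omega}
We have
\[
\Omega(\Pi)=\Omega(\lambda)\cup\{\delta\in\Lambda_L^+ : \delta\leqslant^\lambda\gamma\text{ for some }\gamma\in D(\Pi)\}.
\]
\end{teo}

\begin{proof}
Let $\delta\in\Omega(\Pi)\smallsetminus\Omega(\lambda)$. In \eqref{eq:generators} some $\gamma_i$, say $\gamma_1$, must lie outside $\Omega(\lambda)$. All weights of the other factors are $\leqslant^\lambda0$ by \eqref{eq:negative}, so $\delta\leqslant^\lambda\gamma_1$ by \eqref{eq:weight}. Moreover $\gamma_1\leqslant^\lambda\gamma$ for some $\gamma\in D(\Pi)$.

Conversely, $\Omega(\lambda)\subset\Omega(\Pi)$. Let $\delta\in\Lambda_L^+$ and $\gamma\in D(\Pi)$ satisfy $\delta\leqslant^\lambda\gamma$. We have $\gamma\leqslant^\lambda0$ and $\gamma\notin\Omega(\lambda)$, so $s(\gamma)$ is odd by Proposition \ref{prop:key} i). Hence one of $s(-\delta)$ and $s(\gamma-\delta)$ is even. By Proposition \ref{prop:key} i) again, $V_L(\delta)$ occurs in $\Tens(\n)$ or in $V_L(\gamma)\otimes\Tens(\n)$. In both cases $\delta\in\Omega(\Pi)$.
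\end{proof}

The following corollary is Theorem 2.

\begin{cor}\label{cor:classification}
Let $\Pi,\Pi'$ be simple with maximal elements $\lambda,\lambda'$.
\begin{itemize}
\item[i)] When $\Supp(\lambda)=\Supp(\lambda')$, a morphism $X_\Pi\to X_{\Pi'}$ exists if and only if each $\gamma'\in D(\Pi')$ satisfies $\gamma'\leqslant^\lambda\gamma$ for some $\gamma\in D(\Pi)$.
\item[ii)] $X_\Pi\simeq X_{\Pi'}$ if and only if $\Supp(\lambda)=\Supp(\lambda')$ and $D(\Pi)=D(\Pi')$.
\end{itemize}
\end{cor}

\begin{proof}
i) By Corollary \ref{cor:generators}, we have $\Omega(\lambda)=\Omega(\lambda')$, and a morphism exists if and only if $\Pi'-\lambda'\subset\Omega(\Pi)$. By Theorem \ref{teo:omega}, this means that each element of $(\Pi'-\lambda')\smallsetminus\Omega(\lambda')$ lies below an element of $D(\Pi)$ for $\leqslant^\lambda$. It is enough to test the maximal elements, which form $D(\Pi')$.

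ii) By Proposition \ref{prop:morphisms}, the varieties are isomorphic if and only if the supports agree and there are morphisms in both directions. By i), these exist if and only if every element of either of $D(\Pi)$, $D(\Pi')$ lies below an element of the other. Both sets are antichains, so this happens exactly when they are equal.
\end{proof}

In particular $X_\Pi\simeq X_{\Pi_\red}$, and the isomorphism classes of simple linear compactifications of $\mathrm{SO}(2r+1)$ correspond bijectively to the $\sim$-classes of simple sets with $\Pi=\Pi_\red$.

\begin{oss}\label{oss:statement}
In the arXiv text of \cite{Ga}, Theorem 2 i) is printed with $\mu$ and $\mu'$ ranging over the whole of $\Pi_\red$ and $\Pi'_\red$. The maximal elements have to be left out, as they are in effect in the proof given there. Otherwise, by \eqref{eq:negative}, the choice $\mu=\lambda$ would always satisfy the condition.
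\end{oss}

\section{Example: the support $\{\alpha_1\}$}

Let $\Supp(\lambda)=\{\alpha_1\}$, so that $\dim E_1=1$ and $\n=E_1^*\otimes W$. The elements of $\Lambda_L^+\cap\mathbb Z^r$ are the pairs $(-d,\pi)$ with $d\in\mathbb Z$ and $\pi\in\mathbb N^{r-1}$ non-increasing, and
\[
(-d',\pi')\leqslant^\lambda(-d,\pi)\iff d'-d\geqslant\|\pi'-\pi\|.
\]
As $\lambda$ varies, the differences $\mu-\lambda$ with $\mu$ non-trivial are the pairs for which $d-s(\pi)$ is odd, positive, and less than twice the number of zero coordinates of $\pi$.

For $\mathrm{SO}(7)$ these are $\beta=(-3,0,0)$ and $\beta_n=(-n-1,n,0)$ with $n\geqslant0$. The $\beta_n$ form a descending chain, while $\beta$ lies below $\beta_0,\beta_1$ and is incomparable with the others, in agreement with \cite[Table 2]{Ga}. The compactifications of $\mathrm{SO}(7)$ with this support are therefore indexed by the antichains
\[
\varnothing,\qquad\{\beta\},\qquad\{\beta_n\}\ \ (n\geqslant0),\qquad\{\beta,\beta_n\}\ \ (n\geqslant2).
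\]

\begin{thebibliography}{BGMR}

\bibitem[BGMR]{BGMR} P.~Bravi, J.~Gandini, A.~Maffei and A.~Ruzzi,
{\em Normality and non-normality of group compactifications in simple projective spaces},
Ann. Inst. Fourier (Grenoble) \textbf{61} (2011), no.~6, 2435--2461.

\bibitem[BLV]{BLV} M.~Brion, D.~Luna and Th.~Vust,
{\em Espaces homog\`enes sph\'eriques},
Invent. Math. \textbf{84} (1986), 617--632.

\bibitem[Ga]{Ga} J.~Gandini,
{\em Simple linear compactifications of odd orthogonal groups},
arXiv:1103.2085.

\bibitem[GR]{GR} J.~Gandini and A.~Ruzzi,
{\em Normality and smoothness of simple linear group compactifications},
arXiv:1203.1465.

\bibitem[IM]{IM} N.~Iwahori and H.~Matsumoto,
{\em On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups},
Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem[Ti]{Ti} D.~A.~Timashev,
{\em Equivariant compactifications of reductive groups},
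Sb. Math. \textbf{194} (2003), no.~3--4, 589--616; arXiv:math/0207034.

\end{thebibliography}

\end{document}
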